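\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\en}{\mathfrak e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Spherical particle in a nematic liquid crystal under an external field: existence and location of the Saturn ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Landau-de Gennes minimizers outside a spherical particle with radial strong anchoring, in a uniform external field. Denoting by $\xi$ and $\eta$ the nematic and field coherence lengths, we compute the minimal energy up to a bounded error, uniformly for $\xi\lesssim\eta\ll1$. This determines the Saturn ring regime up to a constant factor in $\xi$. Throughout that regime, when $\xi\ll\eta$, we prove that every global minimizer has a ring defect. The ring lies within $o(\eta)$ of a horizontal circle, at distance of order $\eta$ from the equator, and there is no defect elsewhere. No symmetry is assumed.
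\end{abstract}

\section{Introduction}

A spherical particle that forces a nematic liquid crystal to be normal to its surface is incompatible with uniform alignment at infinity, unless a defect appears. One observes either a point defect near a pole (the dipole) or a loop around the equator (the Saturn ring), and an external field favors the ring \cite{GA,FY}. Alama, Bronsard and Lamy \cite{ABL} gave energetic evidence for this in the Landau-de Gennes theory. Here we show that the minimizers of their model do contain the ring, we locate it, and we find the range of parameters in which it occurs.

The liquid crystal fills $\Omega=\{x\in\R^3\colon|x|>1\}$ and is described by a map $Q$ into the space $\mathcal S_0$ of traceless symmetric $3\times3$ matrices. Its energy is
\begin{gather*}
E(Q)=\int_\Omega\Big[\frac12|\nabla Q|^2+\frac1{\xi^2}f(Q)+\frac1{\eta^2}g(Q)\Big]dx,\\
f(Q)=\frac29-\frac12|Q|^2-\tr Q^3+\frac34|Q|^4,\qquad g(Q)=\sqrt{\frac23}-\frac{Q_{33}}{|Q|},\quad g(0)=0,
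\end{gather*}
and $E(Q;\omega)$ denotes the same integral over $\omega\cap\Omega$. The potential $f\geq0$ vanishes on the set $\N$ of uniaxial tensors $Q_n=n\otimes n-\frac13I$, $n\in\mathbb S^2$. There
\[
g(Q_n)=\frac{\kappa^2}4(1-n_3^2),\qquad\kappa=\sqrt[4]{24},
\]
so that the field selects $Q_\infty=Q_{\mathbf e_3}$. We minimize $E$ over $Q\in Q_\infty+H^1(\Omega;\mathcal S_0)$ with $Q=Q_b:=Q_{x/|x|}$ on $\partial\Omega$. The \emph{director} of $Q$ is the eigenline of its largest eigenvalue, and a \emph{defect} is a point where this eigenvalue is not simple.

For small $\eta$ the energy concentrates in a boundary layer, governed by
\[
D_\lambda(Q_0)=\min_{X(0)=Q_0}F_\lambda(X),\qquad F_\lambda(X)=\int_0^\infty\Big[\frac12|X'|^2+\lambda^2f(X)+g(X)\Big]dt .
\]
For $\Sigma\subset\mathbb S^2$ let $\mathcal C(\Sigma)=\{r\omega\colon r>1,\ \omega\in\Sigma\}$. The main theorem of \cite{ABL} states that, if $\eta|\ln\xi|\to0$ and $\eta/\xi\to\lambda\in(0,\infty]$, minimizers satisfy
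\begin{equation}\label{eq:ABL}
E(Q;\mathcal C(\Sigma))=\frac1\eta\int_\Sigma D_\lambda(Q_b)\,d\mathcal H^2+o\Big(\frac1\eta\Big).
\end{equation}
The energy is thus shared equally between the two hemispheres, as one expects of a Saturn ring. The ring itself is hidden in the remainder.

Alouges, Chambolle and Stantejsky then treated the regime $\eta|\ln\xi|\to\beta\in(0,\infty)$, first for axially symmetric maps \cite{ACS1} and later for general maps and particles \cite{ACS2}. They found the variational limit of $\eta E$, in which the ring costs $2\pi\kappa+\pi^2\beta$ and the dipole $4\pi\kappa$. The precision is again $o(1/\eta)$. The defect line converges as a flat chain, which does not detect point defects or small loops. Without field, a ring was found in the small particle limit \cite{ABL16}. For large particles it was obtained, and other defects were excluded, by Alama, Bronsard, Golovaty and Lamy \cite{ABGL}, for minimizers constrained to have both axial and mirror symmetry. See also \cite{HY} for symmetric minimizers with weak anchoring, and \cite{BLS} for tangential anchoring in a field.

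Our first result gives the minimal energy up to a bounded error, with no restriction on $\eta|\ln\xi|$.

\begin{theorem}\label{t:energy}
For every $\Lambda>0$ there are $C,\eta_0>0$ such that, for $\eta\le\eta_0$ and $0<\xi\le\Lambda\eta$,
\[
\bigg|\min E-\frac1\eta\int_{\mathbb S^2}D_{\eta/\xi}(Q_b)\,d\mathcal H^2-\min\Big\{\pi^2\ln_+\frac\eta\xi,\ \frac{2\pi\kappa}\eta\Big\}\bigg|\le C .
\]
\end{theorem}

The integral equals $2\pi\kappa+O(\xi^2/\eta^2)$ when $\xi\ll\eta$. The two terms in the minimum correspond to the ring and to the dipole.\footnote{The lower bound shows that the coefficient $\frac23\pi^2$ in Proposition~3.3 of the first arXiv version of \cite{ABL} should be $\pi^2$. This does not affect \eqref{eq:ABL}.} Accordingly we define the Saturn ring regime by
\begin{equation}\label{eq:R}
\frac\pi2\ln\frac\eta\xi\le\frac\kappa\eta-C_0,
\end{equation}
where $C_0$ is a universal constant, fixed in \S\ref{s:sym}. Let $\T$ be the set of points of $\Omega$ at distance less than $C_1\eta$ from the equator of the particle, with $C_1$ another universal constant.

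\begin{theorem}\label{t:local}
Under the assumptions of Theorem~\ref{t:energy} and \eqref{eq:R}, every minimizer $Q$ satisfies, for every measurable $\Sigma\subset\mathbb S^2$,
\[
\bigg|E(Q;\mathcal C(\Sigma)\setminus\T)-\frac1\eta\int_\Sigma D_{\eta/\xi}(Q_b)\,d\mathcal H^2\bigg|\le C,\qquad\Big|E(Q;\T)-\pi^2\ln_+\frac\eta\xi\Big|\le C .
\]
\end{theorem}

This contains \eqref{eq:ABL}, and shows that outside $\T$ the energies of the two half-spaces differ by a bounded amount. By Theorem~\ref{t:energy}, the conclusion fails if $\frac\pi2\ln\frac\eta\xi-\frac\kappa\eta\to+\infty$. So the threshold $\xi\approx\eta\,e^{-2\kappa/(\pi\eta)}$ is sharp up to a constant factor. Our main result describes the defects.

\begin{theorem}\label{t:ring}
Let $Q_\xi$ minimize $E$, where $\eta=\eta(\xi)$ satisfies \eqref{eq:R}, $\eta\to0$ and $\xi/\eta\to0$. There are a universal $c_0>0$ and horizontal circles $\Gamma_\xi\subset\T$, centered on the $x_3$-axis, with $\dist(\Gamma_\xi,\partial\Omega)>c_0\eta$, such that for every $\sigma\in(0,c_0)$ the following hold.
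\begin{itemize}
\item[(i)] $\sup\{\dist(Q_\xi(x),\N)\colon x\in\Omega,\ \dist(x,\Gamma_\xi)\ge\sigma\eta\}\to0$. In particular, for small $\xi$ all defects lie within $\sigma\eta$ of $\Gamma_\xi$.
\item[(ii)] For small $\xi$, in every meridian half-plane, the director is non-orientable along the circle of radius $\sigma\eta$ around $\Gamma_\xi$. In particular, this circle encloses a defect.
\end{itemize}
\end{theorem}

We do not prove that minimizers are exactly axially symmetric, as conjectured in \cite{ACS1}, nor that the defect set inside the tube is a single curve. Axial symmetry of global minimizers was recently established for a different problem, the Dirichlet energy of unit tensors in a ball \cite{DSZ}.

The lower bound is obtained in each meridian half-plane separately. It combines the radial estimates of \cite{ABL,ACS1} with the vortex ball method of Jerrard and Sandier \cite{J,S}, used for $Q$-tensors in \cite{Can}. Theorem~\ref{t:ring} needs much more precision, since a point defect costs only $O(\eta)$. We therefore compare the minimizer with the axially symmetric extensions of \emph{its own} meridian slices. In a frame that rotates with the azimuth, the only term that could favor asymmetry involves the components of $Q$ out of the meridian plane, and these are small. As a result the minimizer is axially symmetric up to an energy $O(\eta^2)$. A conservation law then carries the structure of one good slice to its neighbors.

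The paper is organized as follows. In \S\ref{s:prof} we study the radial profiles. The lower bound is proved in \S\ref{s:low}, the upper bound in \S\ref{s:up}, and the approximate symmetry in \S\ref{s:sym}. The theorems are deduced in \S\ref{s:proof}.

\section{Radial profiles}\label{s:prof}

\subsection{Notation}

We set $\e=\xi/\eta$, $L=|\ln\e|$ and $V=\e^{-2}f+g$. Unless stated otherwise, $\e\le\e_0$ and $\eta\le\eta_0$ for small universal $\e_0,\eta_0$. The letters $c,C$ denote positive constants independent of $\e$ and $\eta$.

Let $\mu_1\ge\mu_2\ge\mu_3$ be the eigenvalues of $Q$ and $\gamma=\mu_1-\mu_2$. Where $\gamma>0$, let $\pm n$ be the leading unit eigenvector. Differentiating in an eigenbasis, and using $Q_{33}\le\mu_1n_3^2+\mu_2(1-n_3^2)$ and $\mu_1\le\sqrt{2/3}\,|Q|$, we get
\begin{equation}\label{eq:gap}
\frac12|\nabla Q|^2\ge\gamma^2|\nabla n|^2+\frac12\sum_i|\nabla\mu_i|^2,\qquad g(Q)\ge\frac\gamma{|Q|}(1-n_3^2).
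\end{equation}
Also $f=\frac32\sum_i(\mu_i+\frac13)^2(\mu_i-\frac23)^2\ge c\dist^2(Q,\N)\ge c(1-\gamma)^2$, and $V\ge c|Q-Q_\infty|^2$.

Let $Q$ be a minimizer. Truncation gives $|Q|\le\sqrt{2/3}$. Hence on any $B_r(x)\cap\Omega$ its Dirichlet energy exceeds that of its harmonic replacement by at most $Cr^3/\xi^2$. Campanato's iteration \cite{Gi}, in the interior and at the boundary, yields
\begin{equation}\label{eq:holder}
|Q(x)-Q(x')|\le C\big(|x-x'|/\xi\big)^{1/2}.
\end{equation}
In particular $Q\to Q_\infty$ uniformly at infinity.

Let $R_\varphi=e^{\varphi J}$ be the rotation of angle $\varphi$ about $\mathbf e_3$. We use the coordinates
\[
x=e^{\eta t}R_\varphi(\sin\theta,0,\cos\theta),\qquad\theta=\frac\pi2-\eta s,\qquad z=(t,s),\qquad w=\sin\theta=\cos\eta s .
\]
The \emph{slices} of $Q$ are the maps $U_\varphi(z)=R_\varphi^tQ(x)R_\varphi$, and the \emph{rays} of a slice $U$ are the paths $U(\cdot,s)$. They start from $Q_b(\theta):=Q_{(\sin\theta,0,\cos\theta)}$. With $\A U=JU-UJ$ we have
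\begin{gather}
E(Q)=\int_0^{2\pi}\Big[G(U_\varphi)+\frac12\int|\partial_\varphi U+\A U|^2dm\Big]d\varphi,\qquad dm=\frac{\eta^2e^{\eta t}}w\,dz,\label{eq:slice}\\
G(U)=\int\en\,w\,dz,\qquad\en=\Big(\frac12|\nabla_zU|^2+e^{2\eta t}V(U)\Big)e^{\eta t}.\nonumber
\end{gather}
The operator $\A$ is skew, has norm $2$, and $\A Q_\infty=0$. A tensor is \emph{planar} if $U_{12}=U_{23}=0$. We write $W$ for the component of $U$ orthogonal to the planar tensors. Note that $\A$ exchanges the planar tensors with their orthogonal complement.

Any slice with the correct boundary values and finite energy generates an admissible, axially symmetric map, whose energy is $2\pi(G(U)+\frac12\int|\A U|^2dm)$. The \emph{mirror image} of a slice is $TU(t,-s)T$, with $T=\mathrm{diag}(1,1,-1)$. Discs in the $z$-plane are always intersected with $\{t>0\}$ when they serve as domains for a slice.

\subsection{The one-dimensional problem}

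The energy of a ray is
\[
F(X)=\int_0^\infty\Big(\frac12|X'|^2+e^{2\eta t}V(X)\Big)e^{\eta t}dt\ \ge\ F_{1/\e}(X).
\]
We call a path from $Q_b(\theta)$ \emph{regular} if $F(X)\le3\kappa$. Then $\dist^2(X,\N)\le C\int\sqrt f\,|X'|\le C\e$, so its director has a continuous orientation with $n(0)=(\sin\theta,0,\cos\theta)$. The path is of \emph{type} $\pm$ if $n(\infty)=\pm\mathbf e_3$. The mirror symmetry exchanges the types and replaces $\theta$ by $\pi-\theta$. For type $+$, with $\psi$ the angle between $n$ and $\mathbf e_3$, \eqref{eq:gap} gives
\begin{equation}\label{eq:bog}
(1+C\sqrt\e)F(X)\ge\kappa(1-\cos\theta)+\int_0^\infty\Big[\big(\psi'+\tfrac\kappa2\sin\psi\big)^2+|n'|^2-\psi'^2\Big]dt .
\end{equation}
The integral vanishes for the profile of \cite{ABL}, namely $n=(\sin\Phi^0_\theta,0,\cos\Phi^0_\theta)$ with $\tan(\Phi^0_\theta/2)=e^{-\kappa t/2}\tan(\theta/2)$.

Near this profile we write $X=\mathcal R(Q_\infty+\nu)\mathcal R^t$. Here $\mathcal R$ is the rotation of angle $\Psi$ about $\mathbf e_1$ followed by the rotation of angle $\Phi$ about $\mathbf e_2$, and $\nu$ is normal to $\N$ at $Q_\infty$. We use $y=(\Phi,\Psi,\nu)$ as coordinates, and set $y^0_\theta=(\Phi_\theta^0,0,0)$ and
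\[
\|y\|^2=\int_0^\infty\Big[|y'|^2e^{\eta t}+\big(|y|^2+\e^{-2}|\nu|^2\big)e^{3\eta t}\Big]dt .
\]

\begin{lemma}\label{l:prof}
There are $\delta_0,\delta_1>0$ such that for $0\le\theta\le3\pi/4$ the following hold.
\begin{itemize}
\item[(a)] $F$ has a unique minimizer $X_\theta$ among the paths of type $+$ from $Q_b(\theta)$. It is planar. Its coordinates $y_\theta$ and its energy $d(\theta)$ satisfy $y_0=0$, $d\le C\theta^2$, and
\[
\|y_\theta-y_\theta^0\|+|d'(\theta)-\kappa\sin\theta|\le C(\e+\eta),\qquad\|\partial_\theta y_\theta\|+|d''|\le C .
\]
\item[(b)] For $\|y-y_\theta\|\le\delta_0$ the first three derivatives of $F$ are uniformly bounded, and
\[
c\|y-y_\theta\|^2\le F(y)-d(\theta)\le C\|y-y_\theta\|^2\qquad\text{if }y(0)=y_\theta(0).
\]
Every path of type $+$ with $F\le d(\theta)+\delta_1$ satisfies $\|y-y_\theta\|\le\delta_0/2$.
\item[(c)] Let $\theta\le\pi/2$ and $\delta_*=C(\sqrt\e+\eta)$. Every path from $Q_b(\theta)$ that is not of type $+$ satisfies $F\ge d(\theta)+2\kappa(1-\delta_*)\cos\theta$. Moreover
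\[
d(\theta)=D_{1/\e}(Q_b(\theta))+O(\eta),\qquad D_{1/\e}(Q_b(\theta))=\kappa(1-\cos\theta)+O(\e^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We allow $\eta=0$ in this proof. In the coordinates $y$, the term $\frac12|X'|^2$ is a quadratic form in $y'$ with smooth coefficients. At $\nu=0$ it equals $\cos^2\Psi\,\Phi'^2+\Psi'^2+\frac12|\nu'|^2$. The potential $f$ depends only on $\nu$ and has a nondegenerate minimum at $0$. Since $\sup|y|\le C\|y\|$, the first three derivatives of $F$ are uniformly bounded on a fixed ball around $y^0_\theta$.

Let $v=(\zeta_1,\zeta_2,\nu)$ vanish at $t=0$. Any term containing an undifferentiated $\nu$ gains a factor $\e$, so that $|DF(y_\theta^0)v|\le C(\e+\eta)\|v\|$ and
\begin{multline*}
\frac12D^2F(y_\theta^0)[v,v]\ge\sum_{i=1,2}\int\Big(\zeta_i'^2e^{\eta t}+\frac{\kappa^2}4\cos(2\Phi_\theta^0)\,\zeta_i^2e^{3\eta t}\Big)\\
+c\int\big(|\nu'|^2e^{\eta t}+\e^{-2}|\nu|^2e^{3\eta t}\big)-C(\e+\eta)\|v\|^2 .
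\end{multline*}
Fix $t_0$ with $\cos2\Phi_\theta^0\ge\frac12$ for $t\ge t_0$. An integration by parts and Gronwall's lemma give
\[
\int\Big(\zeta'^2+\frac{\kappa^2}4\cos(2\Phi^0_\theta)\zeta^2\Big)=\int\Big(\zeta'+\frac\kappa2\cos(\Phi^0_\theta)\zeta\Big)^2\ge c\int_0^{t_0}\zeta^2 .
\]
The weights increase the integrand for $t\ge t_0$ and change it by a factor $1+O(\eta)$ before. Hence $D^2F(y^0_\theta)[v,v]\ge c\|v\|^2$.

So $F$, with $y(0)$ fixed, is uniformly convex on a ball of fixed radius. It has there a unique critical point $y_\theta$, within $C(\e+\eta)$ of $y^0_\theta$, and this point is planar by uniqueness. The implicit function theorem bounds $\partial_\theta y_\theta$ and $d''$. For any cutoff $\zeta$ with $\zeta(0)=1$ we have $d'(\theta)=DF(y_\theta)(\zeta,0,0)$, which is $\kappa\sin\theta+O(\e+\eta)$.

To finish (a) and (b), consider paths of type $+$ with $\e,\eta\to0$ and $F(X)-\kappa(1-\cos\theta)\to0$. We claim that $\|y-y^0_\theta\|\to0$. By \eqref{eq:bog}, $y-y^0_\theta\to0$ locally uniformly. Lower semicontinuity then leaves at most $Ce^{-\kappa\tau}+o(1)$ of the energy in $\{t>\tau\}$, for every $\tau$. It follows that on bounded intervals the convergence is strong in $H^1$ and $\e^{-2}\int f\to0$. For $t>\tau$ large, $X$ stays close to $Q_\infty$, where the energy density is comparable to the integrand of $\|y\|^2$. This proves the claim.

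The first assertion of (c) is clear for irregular paths. A path of type $-$ is the mirror image of a path of type $+$ from $Q_b(\pi-\theta)$. For it we integrate $d'$ over $(\theta,\pi-\theta)$ if $\theta\ge\pi/4$, and use \eqref{eq:bog} otherwise. Thus $X_\theta$ minimizes $F$ among all paths.

Taking $\eta=0$, the bound on $DF(y^0_\theta)$ gives the expansion of $D_{1/\e}$. Still for $\eta=0$, compare $y_\theta$ with the path that continues it, from a large time $\tau$ on, by $(e^{-(t-\tau)}(\Phi,\Psi)(\tau),e^{-(t-\tau)/\e}\nu(\tau))$. This shows that its energy $I(\tau)$ in $\{t>\tau\}$ satisfies $I\le CV(X_\theta(\tau))\le-CI'$, so $I$ decays exponentially. Using this path as a competitor for $F$ gives $D_{1/\e}\le d\le D_{1/\e}+C\eta$.
\end{proof}

We set $d_*(s)=d(\min(\theta,\pi-\theta))$ and define the \emph{excess} of a slice by
\[
p_*(s)=\int_0^\infty\en\,dt-d_*(s)\ge0 .
\]
Then
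\begin{equation}\label{eq:G0}
G(U)=G_0+\int p_*w\,ds,\qquad G_0=\int d_*w\,ds=\frac1{2\pi\eta}\int_{\mathbb S^2}D_{1/\e}(Q_b)\,d\mathcal H^2+O(1).
\end{equation}

\section{Lower bound}\label{s:low}

In this section $\frac\pi2L\le\kappa/\eta$, and $U$ is a slice of a minimizer with $G(U)<\infty$.

\begin{proposition}\label{p:low}
For $0\le\vartheta\le\pi/4$ we have
\[
\int_{\{\vartheta<\theta<\pi-\vartheta\}}p_*w\,ds\ge\frac\pi2L-C-\frac{C\vartheta^2}\eta .
\]
\end{proposition}

\begin{proof}
Let $k=(1-\delta_*)\kappa/\eta$. If $\e\le\eta^2$ then $\delta_*\le C\eta$, and otherwise $L\le2|\ln\eta|$. Hence
\begin{equation}\label{eq:k}
k-\frac\pi2L\ge\min\Big\{\frac\kappa\eta-\frac\pi2L-C,\ \frac\kappa{4\eta}\Big\}\ge-C .
\end{equation}
Let $S_0=(\frac\pi2-\vartheta)/\eta$. Let $S\le S_0$ be the largest number such that all regular rays with $|s|<S$ have the same type, and put $\rho=\cos\eta S$. On one of the intervals $(-S,0)$ and $(0,S)$, no ray has the optimal type. By Lemma~\ref{l:prof}(c) that interval contributes at least
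\[
\int_0^S2\kappa(1-\delta_*)\sin\eta s\cos\eta s\,ds=k(1-\rho^2).
\]
If $S\ge S_0-3$ then $\rho\le\vartheta+3\eta$, and we are done.

Otherwise there are regular rays of opposite types in $\{|s|<S+1\}$, where $w\ge\rho-\eta$. By Lemma~\ref{l:vortex} below, a unit disc between them carries $\int\en\ge\frac\pi2L-C$. We use this bound on the rays that meet the disc, and the previous one on the others. As $\eta L\le C$, we obtain
\begin{equation}\label{eq:low}
\int_{|s|<S_0}p_*w\,ds\ge k(1-\rho^2)+\frac\pi2L\rho-C=\frac\pi2L+(1-\rho)\Big(k-\frac\pi2L+k\rho\Big)-C,
\end{equation}
and conclude by \eqref{eq:k}.
\end{proof}

\begin{lemma}\label{l:vortex}
Suppose that the rays at $s_1<s_2$ are regular and of opposite types, and let $Z=[0,\infty)\times[s_1,s_2]$. For every $\sigma\in[\e,1]$ there is $a_\sigma\in Z$ with
\[
\int_{B_\sigma(a_\sigma)\cap Z}\en\,dz\ge\frac\pi2\ln\frac\sigma\e-C .
\]
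\end{lemma}

\begin{proof}
We follow \cite{J}, and may assume $\sigma\ge6\e$. Extend $U|_Z$ to $\R^2$ by composing with the nearest point projection onto $Z$. Set $\tilde\en=\frac12|\nabla U|^2+\e^{-2}e^{2\eta t_+}f(U)$. Then $\tilde\en\le\en$ on $Z$, and $\int_{B\setminus Z}\tilde\en\le C$ for every unit disc $B$. The set $\{\gamma\le\frac12\}$ is compact, and the director is non-orientable on large circles. By \eqref{eq:holder}, $\int_{B_\e(z)}\tilde\en\ge c$ whenever $\gamma(U(z))\le\frac12$.

Take a circle of radius $r\ge\e$ on which $\gamma_0=\min\gamma>\frac12$ and the director is non-orientable. On it $n$ describes a curve of length at least $\pi$. So \eqref{eq:gap} gives
\[
\int_{\partial B_r}\tilde\en\ge\frac\pi{2r}\gamma_0^2+\frac c\e(1-\gamma_0)^2\ge\ell'(r),\qquad\ell(r):=\frac\pi2\ln\Big(1+\frac r{C\e}\Big),
\]
with $C$ large. The function $\ell$ is subadditive.

Choose a maximal family of disjoint discs of radius $\e$ centered in $\{\gamma\le\frac12\}$, and triple their radii. The new discs cover this set. They contain pairwise disjoint sets, each of energy at least $\ell(r)$, where $r$ is the radius of the disc. Two operations preserve these properties. If two closed discs meet, replace them by a disc that contains both and whose radius is the sum of theirs. If all discs are disjoint, the director is non-orientable around one of them, and we enlarge that one until it meets another.

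Stop as soon as some radius reaches $\sigma/2$. That radius is at most $\sigma$, and the disc has energy at least $\ell(\sigma/2)$. Let $a_\sigma$ be the projection of its center onto $Z$.
\end{proof}

We next describe the slices that almost attain the lower bound.

\begin{lemma}\label{l:core}
For every $M$ there is $C_0$ such that the following holds under \eqref{eq:R}, with constants depending on $M$. If $G(U)\le G_0+\frac\pi2L+M$, there is a point $a=(a_t,a_s)$, the \emph{core} of $U$, with these properties.
\begin{itemize}
\item[(a)] $c\le a_t\le C$ and $|a_s|\le C\eta^{-1/2}$.
\item[(b)] With $Z_a=\{|s-a_s|<2\}$, and for $\e^{1/3}\le\sigma\le1$,
\[
\int_{B_\sigma(a)}\en\ge\frac\pi2\ln\frac\sigma\e-C,\qquad\int_{Z_a}\en\le\frac\pi2L+C,\qquad\int_{|s-a_s|>1}p_*w\,ds\le C .
\]
In particular $\int_{Z_a\setminus B_\sigma(a)}\en\le\frac\pi2|\ln\sigma|+C$.
\item[(c)] For $s>a_s+2$ set $p(s)=\int\en\,dt-d(\theta)$. Then $0\le p\le p_*$. If $p(s)\le\delta_1$, the ray is of type $+$ and $\|y(\cdot,s)-y_\theta\|^2\le Cp(s)$. The mirror statement holds for $s<a_s-2$, where $p=\int\en\,dt-d(\pi-\theta)$.
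\end{itemize}
\end{lemma}

\begin{proof}
Take $\vartheta=0$ in the proof of Proposition~\ref{p:low}. By \eqref{eq:k}, the quantity $k-\frac\pi2L$ is as large as we wish if $C_0$ is large and $\eta$ is small. This excludes the case $S\ge S_0-3$. Then \eqref{eq:low} forces first $\rho\ge\frac12$, and next $1-\rho\le C\eta$. So $S\le C\eta^{-1/2}$.

Lemma~\ref{l:vortex} provides points $a_\sigma$ in a region where $w\ge1-C\eta$. There any two strips of bounded width carry together $\int\en\le\frac\pi2L+C$. Let $\sigma_0=\e^{1/3}$ and $a=a_{\sigma_0}$. For $\sigma\ge\sigma_0$, each of the discs $B_\sigma(a_\sigma)$ and $B_{\sigma_0}(a)$ carries at least $\frac\pi3L-C$, so they intersect. Hence $B_\sigma(a_\sigma)\subset B_{3\sigma}(a)$. This gives the first inequality in (b), and the others follow from the bound on $G(U)$.

By (b) and Lemma~\ref{l:vortex}, all regular rays with $a_s+2<s<\pi/(4\eta)$ have the same type. It is $+$, since otherwise the excess would be of order $1/\eta$. For larger $s$, a ray with small excess is of type $+$ by Lemma~\ref{l:prof}(c). Now (c) follows from Lemma~\ref{l:prof}(b).

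It remains to bound $a_t$. Suppose that $\e,\eta\to0$ and $a_t\to\tau\in\{0,\infty\}$, and translate so that $a_s=0$. By (b), a subsequence of $U$ converges weakly in $H^1$ on compact subsets of $\{t\ge0\}\setminus\{(\tau,0)\}$ to an $\N$-valued map. An $H^1$ map into $\N$ on a simply connected domain is orientable \cite{BZ}, so the limit is $Q_n$ with $n\in H^1_{loc}(\{t>0\};\mathbb S^2)$.

The limit has finite energy on $(1,\infty)\times I$ for bounded intervals $I$. So we may assume that $n\to\mathbf e_3$ along almost every ray. By (b), (c) and Fatou's lemma, there are sets of positive measure of $s>2$ and of $s<-2$ for which the limit ray is close to the optimal profile of type $+$ and $-$, respectively. The trace $n(0,s)\in\{\pm\mathbf e_1\}$ therefore takes both values. But it belongs to $H^{1/2}_{loc}$ away from $(\tau,0)$, where it cannot jump. Thus $\tau=0$ and the jump is at the origin. Then almost every half-circle of radius $r$ about the origin carries $\int|\nabla n|^2\ge\pi/r$. This contradicts the bound $\frac\pi2|\ln\sigma|+C$ in (b) as $\sigma\to0$.
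\end{proof}

\section{Upper bound}\label{s:up}

\subsection{The case $\e\le\e_0$}

\begin{proposition}\label{p:upI}
We have $\min E\le4\pi\kappa/\eta+C$. If $\frac\pi2L\le\kappa/\eta$, then also $\min E\le2\pi G_0+\pi^2L+C$.
\end{proposition}

\begin{proof}
Both test maps are axially symmetric.

\medskip\noindent{\sl The ring.} As in \cite{ABL}, we define the slice for $s>0$ and extend it by mirror symmetry. For $s\ge2$ we take $U=X_\theta$. By Lemma~\ref{l:prof}(a), the terms $|\partial_sU|^2$ and $|\A U|^2$ contribute $O(\eta)$. For $1\le s\le2$ we interpolate linearly between $y^0_\theta$ and $y_\theta$, at bounded cost.

For $0<s<1$ let $a=(1,0)$ and $U=\min(1,|z-a|/\e)\,Q_n$ with $n=(\sin\Phi,0,\cos\Phi)$. We take $\Phi=\frac12\arg(t-1+is)$ in $B_{1/2}(a)$ and impose
\[
\Phi(0,s)=\theta,\qquad\Phi(t,1)=\Phi^0_\theta(t),\qquad\Phi(t,0)=\tfrac\pi2\ \ (t<1),\qquad\Phi(t,0)=0\ \ (t>1).
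\]
These data extend with $|\Phi|+|\nabla\Phi|\le Ce^{-\kappa t/2}$ outside $B_{1/2}(a)$, and the mirror extension of $U$ is continuous. Since $|\nabla n|^2=\frac14|z-a|^{-2}$ near $a$, the strip $|s|<1$ costs at most $\frac\pi2(1+C\eta)L+C\le\frac\pi2L+C$.

\medskip\noindent{\sl The dipole.} Take $U=Q_n$, $n=(\sin\Phi,0,\cos\Phi)$, with
\[
\tan\frac\Phi2=e^{-\kappa bt/2}\tan\frac\theta2,\qquad b=\max\Big(1,\frac\eta{\pi-\theta}\Big),\qquad l=1+\ln\frac\pi{\pi-\theta}.
\]
Then $\sin\Phi=1/\cosh(\frac{\kappa b}2(t-t_\theta))$, where $t_\theta\le Cl/b\le C|\ln\eta|$. So $F\le\kappa(1-\cos\theta)+C\eta l$ where $b=1$, and $F\le Cb$ elsewhere. The rays thus contribute at most $4\pi\kappa/\eta+C$. Since $\partial_\theta\Phi=\sin\Phi\,(1/\sin\theta-\kappa b't/2)$, we have
\[
\int_0^\infty\Big(|\partial_\theta\Phi|^2+\frac{\sin^2\Phi}{\sin^2\theta}\Big)e^{\eta t}dt\le\frac{Cl^2}{b\,(\pi-\theta)^2}.
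\]
The angular derivatives therefore contribute at most $C\eta|\ln\eta|^3$.
\end{proof}

\subsection{The case $\e_0\le\e\le\Lambda$}

Here the minimizers of $F_\lambda$, $\lambda=1/\e$, need not be unique. We use analyticity to select them with bounded variation in $\theta$.

\begin{proposition}\label{p:upII}
If $\e_0\le\e\le\Lambda$, then $\min E\le\frac1\eta\int_{\mathbb S^2}D_{1/\e}(Q_b)\,d\mathcal H^2+C$.
\end{proposition}

\begin{proof}
Let $X$ minimize $F_\lambda$ with $X(0)=Q_b(\theta)$, $\theta\le\pi/2$.

\medskip\noindent{\sl Step 1: $X$ does not vanish.} Replace each $X(t)$ by the tensor with the same eigenvalues, with leading eigenvector $(\sqrt{1-n_3^2},0,|n_3|)$ and lowest eigenvector $\mathbf e_2$. By the computation behind \eqref{eq:gap}, this operation is $1$-Lipschitz and does not increase $V$. It preserves $|X|$ and $X(0)$. So we may assume $X_{33}\ge\mu_2\ge-|X|/\sqrt6$. The angle $\alpha$ between $X$ and $\hat Q=Q_\infty/|Q_\infty|$ is then at most $2\pi/3$.

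Suppose that $X$ first vanishes at $t_0$. On $(0,t_0)$ we have $X''=\nabla V(X)$ and $\frac12|X'|^2-V$ is constant, so $X'$ is bounded. As $g=\sqrt{2/3}\,(1-\cos\alpha)$, we have
\[
X'':\hat Q=-\sqrt{2/3}\,\sin^2\alpha/|X|+O(1).
\]
Hence $\int^{t_0}\sin^2\alpha/|X|\,dt<\infty$, while $|X|\le C(t_0-t)$. It follows that $\alpha(t_j)\to0$ for some $t_j\uparrow t_0$.

Let $r_j=|X(t_j)|$. Since $V\ge c$ near $0$, we have $D_\lambda(X(t_j))\ge D_\lambda(0)+cr_j$. Replacing a path $Y$ by $|Y|\hat Q$ does not increase its energy, so $D_\lambda(0)\ge D_\lambda(r_j\hat Q)$. But $D_\lambda$ is locally Lipschitz, as $V$ is locally bounded, so $D_\lambda(X(t_j))\le D_\lambda(r_j\hat Q)+Cr_j\alpha(t_j)$. This is a contradiction.

\medskip\noindent{\sl Step 2: selection.} Comparing with $Q_\infty+e^{-(t-\tau)}(X(\tau)-Q_\infty)$ for $t>\tau$ shows that the energy of $X$ in $\{t>\tau\}$ decays exponentially, uniformly in $(\lambda,\theta)$. Hence the set of all triples $(\lambda,\theta,X)$ is compact for the $H^1$ topology, and $|X|\ge c$ by Step~1.

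Away from $0$ the potential $V$ is analytic, and its minimum at $Q_\infty$ is nondegenerate. Fix $\tau$ large. By the analytic implicit function theorem, for $Y$ near $Q_\infty$ the equation $X''=\nabla V(X)$ has a unique solution close to $Q_\infty$ in $H^1(\tau,\infty)$ with $X(\tau)=Y$. Continuing it backward, when this is possible without meeting $0$, we get an analytic map $(\lambda,Y)\mapsto X^{\lambda,Y}\in Q_\infty+H^1(0,\infty)$ on an open set. All minimizers are of this form, with $(\lambda,Y)$ in a finite union $\mathcal K$ of compact boxes inside that open set.

We use the following facts \cite{DM}. Sets defined by first-order formulas from polynomials and from analytic functions restricted to compact boxes form an o-minimal structure. In it, every definable family of nonempty sets has a definable selection. Moreover a definable function of $(\lambda,\theta)$ is monotone in $\theta$ on each of boundedly many intervals, the bound being independent of $\lambda$.

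The condition that $Y$ minimize $F_\lambda(X^{\lambda,Y})$ subject to $(\lambda,Y)\in\mathcal K$ and $X^{\lambda,Y}(0)=Q_b(\theta)$ is definable. Since $X^{\lambda,Y}$ is Lipschitz on $\mathcal K$, we obtain minimizers $X_\theta$ whose total variation in $\theta$, for the $H^1$ norm, is at most $C$. We extend them to $\theta>\pi/2$ by mirror symmetry, and by $Q_\infty$ to $\theta>\pi$.

\medskip\noindent{\sl Step 3: smoothing.} Let $\bar X_\theta$ be the average of $X_{\theta'}$ over $\theta<\theta'<\theta+\eta$, plus $e^{-t}$ times the $O(\eta)$ tensor that restores the value $Q_b(\theta)$ at $t=0$. Then
\[
\int_0^\pi\|\bar X_\theta-X_\theta\|_{H^1}d\theta\le C\eta,\qquad\int_0^\pi\|\partial_\theta\bar X_\theta\|^2_{H^1}d\theta\le\frac C\eta .
\]
The functional $F_\lambda$ is Lipschitz near the set of minimizers and bounded on bounded sets. With the exponential decay, this gives
\[
F(\bar X_\theta)\le D_\lambda(Q_b(\theta))+C\|\bar X_\theta-X_\theta\|_{H^1}+C\eta .
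\]
Where $\sin\theta<\eta$, interpolate linearly in $\sin\theta$ between $\bar X_\theta$ and $Q_\infty+e^{-t}(Q_b(\theta)-Q_\infty)$, the latter being reached on the axis. This costs $O(\eta)$ and makes $\int|\A U|^2dm\le C\eta|\ln\eta|$. The resulting axially symmetric map has the required energy.
\end{proof}

\section{Approximate axial symmetry}\label{s:sym}

In this section $\e\le\e_0$ and \eqref{eq:R} holds. By Propositions~\ref{p:low} and~\ref{p:upI},
\[
E_0:=\frac1{2\pi}\min E=G_0+\frac\pi2L+O(1)\le\frac C\eta .
\]
Let $\theta_1=K\sqrt\eta$, with a constant $K\ge2$ fixed in Lemma~\ref{l:glue}, and let $\B=\{\theta_1<\theta<\pi-\theta_1\}$. We define
\[
H(U)=G(U)+\frac12\int_\B|\A U|^2dm,\qquad\Delta(U)=(H(U)-E_0)_+ .
\]
On $\B$ we have $w^2\ge\eta$, so that
\begin{equation}\label{eq:crude}
\big(|W|^2+|\A U|^2\big)dm\le C|U-Q_\infty|^2dm\le C\eta\,\en\,w\,dz .
\end{equation}
Hence $\int_\B|W|^2dm\le C+C\eta\Delta$, and there is $M_0\ge1$, independent of $K$, such that
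\begin{equation}\label{eq:high}
16\int_\B|W|^2dm\le\frac\Delta2\qquad\text{whenever }\Delta\ge M_0 .
\end{equation}
We call a slice of the minimizer \emph{low} if $\Delta<M_0$. Low slices satisfy the hypothesis of Lemma~\ref{l:core} with a universal $M$, and this fixes $C_0$.

\begin{proposition}\label{p:sym}
Every minimizer satisfies
\[
\int_0^{2\pi}\Big[\Delta(U_\varphi)+\int_\B|\partial_\varphi U|^2dm+\int_{\B^c}|\partial_\varphi U+\A U|^2dm\Big]d\varphi\le C\eta^2 .
\]
\end{proposition}

\begin{proof}
Write $U=P+W$ with $P$ planar. Integrating by parts in $\varphi$, we find $\int\partial_\varphi U:\A U\,d\varphi=2\int\partial_\varphi P:\A W\,d\varphi$. Therefore
\[
\frac12\int|\partial_\varphi U+\A U|^2d\varphi\ge\int\Big[\frac14|\partial_\varphi U|^2+\frac12|\A U|^2-16|W|^2\Big]d\varphi .
\]
We insert this in \eqref{eq:slice}, on $\B$ only. Since $E(Q)=2\pi E_0$, it suffices to show that almost every slice satisfies
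\begin{equation}\label{eq:key}
H(U)-E_0-16\int_\B|W|^2dm\ge\frac\Delta2-C\eta^2 .
\end{equation}
If the slice is not low, this is \eqref{eq:high}.

Let it be low. Lemma~\ref{l:glue}(a) below gives $H(U)-E_0\ge\Delta-C\eta^2$. For $|s-a_s|>2$ we have $\int|W|^2e^{\eta t}dt\le Cp(s)$. Indeed, if $p(s)\le\delta_1$ this follows from Lemma~\ref{l:core}(c), because $X_\theta$ is planar. Otherwise it follows from $|W|^2\le CV$. Also $\int_{Z_a}|W|^2e^{\eta t}dz\le C$ by Lemma~\ref{l:core}(a),(b). So the region $\frac14<\theta<\pi-\frac14$ contributes at most $C\eta^2$ to $\int_\B|W|^2dm$. On the rest of $\B$ we use $\eta^2/w\le\eta w$ and Lemma~\ref{l:glue}(b). Altogether
\[
\int_\B|W|^2dm\le C\eta^2+C\eta\Delta,
\]
which proves \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{l:glue}
Let $U$ be low and $\bar p(s)=\int_s^{\pi/(2\eta)}p\,w$. The following hold, as do their mirror images.
\begin{itemize}
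\item[(a)] $H(\hat U)\ge E_0-C\eta^2$ for every slice $\hat U$ with the correct boundary values that equals $U$ outside $\{2\theta_1<\theta<\pi-2\theta_1\}$.
\item[(b)] $\int_{\{\theta<\vartheta\}}p\,w\,ds\le2\Delta+C\eta\vartheta^2$ for $\theta_1\le\vartheta\le\frac14$.
\item[(c)] $\bar p(s)\le Ce^{-c(s-a_s)}+C\eta+\Delta$ for $a_s+2<s<\pi/(4\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s_0>a_s+2$ be such that $\theta_0=\theta(s_0)\ge\theta_1$ and $p(s_0)\le\delta_1$. For $s>s_0$, replace $U$ by the map with coordinates
\[
y_\theta+(s_0+1-s)_+\big(y(\cdot,s_0)-y_{\theta_0}\big).
\]
By Lemmas~\ref{l:prof} and~\ref{l:core}(c), its energy in $\{s>s_0\}$, including the term $\frac12\int|\A U|^2dm$ up to the axis, is at most
\[
\int_{s>s_0}d(\theta)w\,ds+C_2\,(pw)(s_0)+C\eta\theta_0^2 .
\]
The old map had $G$-energy $\int_{s>s_0}d(\theta)w\,ds+\bar p(s_0)$ there. We do the same near the south pole. The result generates an admissible map, of energy at least $2\pi E_0$. Hence
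\begin{equation}\label{eq:glue}
E_0\le H(U)+\big[C_2(pw)(s_0)-\bar p(s_0)+C\eta\theta_0^2\big]+[\text{the same term for the south}].
\end{equation}

For $\vartheta\in[\theta_1,\frac14]$ we can choose $s_0$ with $\vartheta<\theta_0<2\vartheta$ such that
\[
p(s_0)\le\delta_1,\qquad C_2(pw)(s_0)\le\tfrac12\bar p(s_0)+\eta^2 .
\]
Indeed $s_0$ ranges over an interval of length $\vartheta/\eta$. The first condition fails on a set of measure at most $C/\vartheta$, which is less than half of this length if $K$ is large. If the second one failed on all the rest, then $\ln(\bar p+\eta^2)$ would decrease by at least $c\eta^{-1/2}$. This is impossible, since $0\le\bar p\le C$.

With this choice the bracket in \eqref{eq:glue} is at most $-\frac12\bar p(s_0)+C\eta\vartheta^2$. Taking $\vartheta=\theta_1$ at both poles, and performing the same replacement on $\hat U$, gives (a). Keeping $\vartheta=\theta_1$ only in the south gives (b). With the same choice in the south, \eqref{eq:glue} also gives
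\[
\bar p(s)\le-C\bar p\,'(s)+C\eta+\Delta
\]
for almost every $s\in(a_s+2,\pi/(4\eta))$ with $p(s)\le\delta_1$. This inequality is trivial when $p(s)>\delta_1$, since $\bar p\le C$. Integrating it gives (c).
\end{proof}

The next lemma fixes the height of the ring.

\begin{lemma}\label{l:height}
If $\Delta(U)\le\eta$, then $|a_s|\le C$.
\end{lemma}

\begin{proof}
By symmetry assume $a_s\ge3$. We move the core down by one unit. Take $\chi\in C_c^\infty((-\frac\pi4,\frac\pi4);[0,1])$ equal to $1$ on $[-\frac\pi8,\frac\pi8]$, and a cutoff $\zeta(t)$ equal to $1$ on $[0,a_t+1]$, with support of bounded length. Let $\hat U(t,s)$ be the conjugate of $U(t,\tilde s)$, $\tilde s=s+\chi(\eta s)$, by the rotation of angle $\eta\chi(\eta s)\zeta(t)$ about $\mathbf e_2$. Then $\hat U$ has the correct boundary values and equals $U$ for $|s|\ge\pi/(4\eta)$. In $\{|s|<\pi/(4\eta)\}$ the term $\int|\A\hat U|^2dm$ is $O(\eta)$. We split the change in $G$ into three parts.

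\medskip\noindent{\sl The excess.} For $|\tilde s-a_s|>2$, let $\hat p(s)$ be defined for $\hat U$ as $p$ was for $U$. We claim that
\[
\hat p(s)\le(1+C\eta)p(\tilde s)+C\eta\sqrt{p(\tilde s)}+C\eta^2 .
\]
If $p(\tilde s)>\delta_1$ this is clear, since the rotation preserves $f$ and changes $g$ by $O(\eta)$ on a bounded interval. Otherwise, say for $\tilde s>a_s+2$, put $\tau=\eta\chi(\eta s)$ and $\tilde\theta=\theta-\tau$. The rotation adds $\tau\zeta$ to the coordinate $\Phi$. By Lemma~\ref{l:prof} it changes $F$ by
\[
\tau d'(\tilde\theta)+O(\eta\|y-y_{\tilde\theta}\|+\eta^2)=d(\theta)-d(\tilde\theta)+O\big(\eta\sqrt{p(\tilde s)}+\eta^2\big).
\]
In both cases $|\partial_s\hat U|\le(1+C\eta)|\partial_sU|+C\eta^2\zeta$. The claim follows.

Lemma~\ref{l:glue}(c) implies $\int\sqrt p\,ds\le C$ over $\{|s|<\pi/(4\eta)\}\setminus Z_a$. To see this, apply Cauchy-Schwarz to each unit interval within $C|\ln\eta|$ of $a_s$, and once more to the remaining set, where $\int p\le C\eta$. Hence the total excess increases by at most $C\eta$.

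\medskip\noindent{\sl The optimal profiles.} Outside $Z_a$ they contribute $N(a_s)$ to $G(U)$, where
\[
N(b)=\int_{s>b+2}d(\theta)w\,ds+\int_{s<b-2}d(\pi-\theta)w\,ds .
\]
For $\hat U$ the contribution is $N(a_s-1)$. By Lemma~\ref{l:prof}(a), $N'(b)\ge\frac32\kappa\eta b-C\eta$ for $0\le b\le C\eta^{-1/2}$. So we gain at least $\frac32\kappa\eta a_s-C\eta$.

\medskip\noindent{\sl The strip $Z_a$.} The rotation is constant on $B_1(a)$, and the energy in $Z_a\setminus B_1(a)$ is bounded. So $\int\en$ changes by $O(\eta)$. The weight $w$ increases by at most $\eta^2(a_s+2)$. Since $\int_{Z_a}\en\le\kappa/\eta+C$, we lose at most $\kappa\eta a_s+C\eta$.

\medskip
In total $H(\hat U)\le H(U)-\frac\kappa2\eta a_s+C\eta$. Lemma~\ref{l:glue}(a) now gives $a_s\le C$.
\end{proof}

Finally we relate different slices. We discard the null set of angles that are not Lebesgue points of the maps $\varphi\mapsto\en,\ |\A U|^2,\ |\partial_\varphi U|^2$, with values in $L^1_{loc}(dz)$.

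\begin{lemma}\label{l:prop}
Let $0\le\chi(z)\le1$ be Lipschitz, with bounded support in $\B$ (which may touch $t=0$), and set
\[
h(\varphi)=\int\chi^2\Big(\en\,w\,dz+\frac12|\A U|^2dm\Big),\qquad h_1(\varphi)=\frac12\int\chi^2|\partial_\varphi U|^2dm .
\]
For $\varphi,\varphi'$ in an interval $I$ of length at most $2\pi$ we have
\[
h(\varphi)\le2h(\varphi')+h_1(\varphi)+C|I|\,\|\nabla\chi\|_\infty^2+C\eta\|\nabla\chi\|_\infty .
\]
\end{lemma}

\begin{proof}
For periodic $\zeta$, the inner variation $U(z,\varphi+\tau\chi^2(z)\zeta(\varphi))$ preserves the boundary values. Differentiating \eqref{eq:slice} at $\tau=0$ gives, in the sense of distributions,
\[
(h-h_1)'=-\int we^{\eta t}\,\nabla(\chi^2)\cdot\nabla U:\partial_\varphi U\,dz .
\]
So $|(h-h_1)'|\le C\sqrt h\,v$, where $v^2=\eta^{-2}\|\nabla\chi\|_\infty^2\int_\B|\partial_\varphi U|^2dm$. By Proposition~\ref{p:sym}, $\int v^2\le C\|\nabla\chi\|^2_\infty$ and $\int h_1\le C\eta^2$. With $u=\sup_I(h-h_1)_+$ we have $\sqrt h\le\sqrt u+\sqrt{h_1}$ on $I$. Therefore
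\[
u\le h(\varphi')+C\sqrt{u|I|}\,\|\nabla\chi\|_\infty+C\eta\|\nabla\chi\|_\infty,
\]
and the lemma follows from Young's inequality.
\end{proof}

\section{Proving Theorems~\ref{t:energy}, \ref{t:local} and \ref{t:ring}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
Since $F\ge F_{1/\e}$, we always have
\begin{equation}\label{eq:cone}
E(Q;\mathcal C(\Sigma))\ge\frac1\eta\int_\Sigma D_{1/\e}(Q_b)\,d\mathcal H^2 .
\end{equation}
With Proposition~\ref{p:upII}, this settles the case $\e\ge\e_0$. If $\e\le\e_0$ and $\frac\pi2L\le\kappa/\eta$, combine \eqref{eq:G0} with Propositions~\ref{p:low} and~\ref{p:upI}. If $\frac\pi2L\ge\kappa/\eta$, then by Lemma~\ref{l:prof}(c) the claim reads $\min E=4\pi\kappa/\eta+O(1)$. The upper bound is in Proposition~\ref{p:upI}. The lower bound follows from the case $\frac\pi2L=\kappa/\eta$, because $\min E$ does not decrease when $\xi$ decreases.
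\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let first $\e\ge\e_0$. Applying \eqref{eq:cone} to $\Sigma$ and to its complement, and using Proposition~\ref{p:upII}, we see that \eqref{eq:cone} is an equality up to $O(1)$. The set $\T$ lies in the cone over a band of area $O(\eta)$, so its energy is bounded, and the theorem follows.

Let now $\e\le\e_0$. Call $\varphi$ \emph{good} if $\Delta(U_\varphi)+\int_\B|\partial_\varphi U|^2dm\le\sqrt\eta$. By Proposition~\ref{p:sym} the other angles have measure at most $C\eta^{3/2}$, and there is a good $\varphi_0$ with $\Delta\le\eta$. Let $a$ be its core. By Lemmas~\ref{l:core} and~\ref{l:height}, $c\le a_t\le C$ and $|a_s|\le C$. We fix $C_1$ so that $\T$ contains $\{|z-a|<2\}$.

We claim that the core $a'$ of any good slice $U_\varphi$ satisfies
\begin{equation}\label{eq:round}
|a'-a|\le CL^{-1/2}.
\end{equation}
Apply Lemma~\ref{l:prop} with $\chi=\min(1,|z-a|)\,(1-|z-a'|)_+$. Summing the bounds of Lemma~\ref{l:core}(b) over dyadic annuli around $a$ gives $h(\varphi_0)\le C$. Hence $h(\varphi)\le C$. But $U_\varphi$ has energy at least $cL$ in the disc of radius $\e^{1/3}$ around $a'$, and there $\chi\ge\frac12(\min(1,|a-a'|)-\e^{1/3})$. This proves \eqref{eq:round}.

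For a good slice, Lemma~\ref{l:core}(b) now shows that the $G$-energy in $\T$ is $\frac\pi2L+O(1)$. It also shows that the $G$-energy of any measurable set $I$ of rays, outside $\T$, is $\int_Id_*w\,ds+O(1)$. The other slices contribute at most $\int(E_0+\Delta)\,d\varphi\le C\sqrt\eta$. The second term in \eqref{eq:slice} is bounded, because $G\ge E_0-C$ on almost every slice. We conclude by integrating in $\varphi$ and using Lemma~\ref{l:prof}(c).
\end{proof}

For the last theorem we need a version of the usual monotonicity formula (compare \cite{MZ}).

\begin{lemma}\label{l:mono}
If $x\in\overline\Omega$, $0<r\le1$ and $\varrho=r\eta|x|\ge C\xi$, then
\[
\frac1\xi E(Q;B_\xi(x))\le\frac C\varrho E(Q;B_\varrho(x))+C(r^2+\eta).
\]
\end{lemma}

\begin{proof}
Comparison with the $0$-homogeneous extension of the trace shows that $R^{-1}E(Q;B_R(x))$ is nondecreasing as long as $B_R(x)\subset\Omega$.

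Near $x_0\in\partial\Omega$, conjugate $Q$ by a smooth field of rotations that makes $Q_b$ constant. Flatten $\partial\Omega$ by a chart with differential $I+O(|x-x_0|)$. Let $j(R)$ be the integral of $\frac12|\nabla\cdot|^2+\xi^{-2}f$ for the new map over the half-ball of radius $R$. For bounded maps, this integral agrees with $E$ on the corresponding set, up to a factor $1+O(R)$ and an additive error $O(R^2+R^3/\eta^2)$. The homogeneous extension is admissible, so
\[
j\le(1+CR)Rj'+CR^2+CR^3/\eta^2 .
\]
Integrating gives $j(R')/R'\le Cj(R)/R+CR+CR^2/\eta^2$ for $R'<R$.

If $\dist(x,\partial\Omega)\ge\varrho/C$, the interior formula suffices. Otherwise use it up to the radius $\dist(x,\partial\Omega)$, and use the boundary formula at $x_0=x/|x|$ from there on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ring}]
Let $\Gamma_\xi$ be the circle $\{z=a\}$, with $a$ as in the proof of Theorem~\ref{t:local}. To prove (i), take points $x=x_\xi$ with $\dist(x,\Gamma_\xi)\ge\sigma\eta$ and coordinates $(z_x,\varphi_x)$. We pass to subsequences freely. Put $\varrho=r\eta|x|$. We shall show that
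\begin{equation}\label{eq:small}
\lim_{r\to0}\ \limsup_{\xi\to0}\ \frac1\varrho E(Q;B_\varrho(x))=0 .
\end{equation}
Lemma~\ref{l:mono} then gives $\xi^{-3}\int_{B_\xi(x)\cap\Omega}f(Q)\to0$, and hence $f(Q(x))\to0$ by \eqref{eq:holder}.

\medskip\noindent{\sl Case 1: $\sin\theta(x)\to0$,} say $\theta(x)\to0$. Fix a small $\vartheta>0$. For low slices, $\int_{\{\theta<\vartheta\}}p_*w\,ds\le2\Delta+C\eta\vartheta^2$ by Lemma~\ref{l:glue}(b). For the others, Proposition~\ref{p:low} bounds the same integral by
\[
\Delta+C+C\vartheta^2/\eta\le C\Delta\,(1+\vartheta^2/\eta).
\]
By Proposition~\ref{p:sym}, the excess in $\{\theta<\vartheta\}$, integrated over $\varphi$, is thus at most $C\eta\vartheta^2+C\eta^2$.

The ball $B_\varrho(x)$ subtends a solid angle $O(\eta^2)$, on which $d\le C\vartheta^2$. So its $G$-energy obeys the same bound. So does the azimuthal term, by Proposition~\ref{p:sym} and \eqref{eq:crude}. Hence $\limsup\varrho^{-1}E(Q;B_\varrho(x))\le C\vartheta^2/r$, and $\vartheta$ is arbitrary.

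\medskip\noindent{\sl Case 2: $\sin\theta(x)$ stays away from $0$.} Constants may now depend on this lower bound and on $\sigma$. Choose a good $\varphi'$ with $|\varphi'-\varphi_x|\le C\eta^{3/2}$, and let $U=U_{\varphi'}$. By \eqref{eq:round} and Lemma~\ref{l:core}(b), $U$ has bounded energy in a disc of fixed radius around $z_x$. We claim that
\begin{equation}\label{eq:noconc}
\limsup_{\xi\to0}\frac1{|x|}\int_{B_{4r}(z_x)}\en\,dz\le\frac C{|\ln r|}.
\end{equation}
This is clear if $|x|\to\infty$, so let $|x|$ be bounded. For some $r'\in(4r,\sqrt r)$ we have $r'\int_{\partial B_{r'}(z_x)\cap\{t>0\}}\en\le C/|\ln r|$. The set $D=B_{r'}(z_x)\cap\{t>0\}$ is uniformly bi-Lipschitz to a disc of radius $r'$. On $\partial D$ the map $U$ has small oscillation, and its distance to $\N$ tends to $0$. After a constant rotation we can therefore write it in the coordinates $(\Phi,\Psi,\nu)$.

Extend $(\Phi,\Psi)$ linearly along radii, to one of their boundary values at the center. Cut $\nu$ off linearly in a layer of width $\e$. The new map has energy at most $C/|\ln r|+Cr+o(1)$ in $D$. By Lemma~\ref{l:glue}(a) and $\Delta(U)\le\sqrt\eta$, the same bound holds for $U$. This proves \eqref{eq:noconc}.

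The ball $B_\varrho(x)$ lies in $\{|z-z_x|<2r,\ |\varphi-\varphi_x|<Cr\eta\}$. Apply Lemma~\ref{l:prop} with a cutoff between $B_{2r}(z_x)$ and $B_{4r}(z_x)$ and with $|I|\le C\eta$. Integrating in $\varphi$, we find
\[
E(Q;B_\varrho(x))\le2\int_{|\varphi-\varphi_x|<Cr\eta}(h+h_1)\,d\varphi\le Cr\eta\Big(h(\varphi')+\frac\eta{r^2}\Big)+C\eta^2 .
\]
With \eqref{eq:noconc} and \eqref{eq:crude}, this gives \eqref{eq:small}. So (i) holds.

For (ii), take in the slice $\varphi_0$ two regular rays of opposite types, one on each side of $Z_a$. Close them up along $t=0$ and along a segment at large $t$. The director is non-orientable on this loop. By (i), it is defined and continuous outside the tube of radius $\sigma\eta/2$ around $\Gamma_\xi$. In that region the loop is homotopic to each of the circles in (ii). So the director is non-orientable on them, and it cannot extend continuously to the discs they bound.
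\end{proof}

\end{document}
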